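# The large-magnetization limit of relativistic stars with a toroidal magnetic field

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical sequences of relativistic stars with a toroidal magnetic field suggest that the magnetization, the size and the quadrupole distortion can grow without limit at fixed baryon mass. We prove this for the $\gamma=2$ polytrope in full general relativity and determine the rates. For every baryon mass and every sufficiently large magnetization parameter $\lambda$, we construct static and rigidly rotating asymptotically flat equilibria. Their radii grow as $\lambda^{-1}e^{\lambda/8}$, their quadrupole distortion grows as $-\lambda^2$, and their peak field tends to zero. The ratio of magnetic to binding energy does not diverge, as had been suggested, but equals $1-24/\lambda+o(1/\lambda)$. After rescaling, the matter concentrates on a segment of the symmetry axis, surrounded by a massless envelope. The limiting line density is universal: its derivative is the lowest odd Dirichlet eigenfunction of the logarithmic Laplacian. The construction covers all rotation rates below the mass-shedding rate of the limiting envelope, which scales as $\lambda^{3/2}e^{-3\lambda/16}$.

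## 1 Introduction

A toroidal magnetic field pinches the core of a star and inflates its outer layers. Newtonian polytropes of this kind have been studied perturbatively (Sood & Trehan 1972) and numerically (Lander & Jones 2009). Such a field is compatible with a circular space–time (Oron 2002), and non-linear relativistic models were computed by Kiuchi & Yoshida (2008) and by Frieben & Rezzolla (2012, hereafter FR12).

FR12 met no upper limit to the magnetization of static stars. They inflated a star of radius 12 km to 100 km, with quadrupole distortion $\epsilon\simeq-7.8$ and magnetic-to-binding energy ratio $\mathscr M/|W|\simeq0.5$. They conjectured that the sequence tends to a star of infinite radius and vanishing mean field, and that $|\epsilon|$ and $\mathscr M/|W|$ may be unbounded.

Later surveys have explored more field profiles and rotation laws (Pili, Bucciantini & Del Zanna 2014, 2017; Manna & Kalita 2026), but a finite numerical sequence cannot decide these questions. The existence theorems known to us concern other regimes. Federbush, Luo & Smoller (2015) and Jang, Strauss & Wu (2019) treat Newtonian stars with poloidal fields. Heilig (1995), Andréasson, Kunze & Rein (2011) and Makino (2017) obtain unmagnetized relativistic bodies by perturbing regular Newtonian ones.

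Here we construct the strongly magnetized stars analytically and identify their limit. The gravitational field becomes weak in this limit, and the leading equation is a plasma free-boundary problem (Temam 1975) with a weight that becomes singular on the axis. Since the limit is singular, we use a fixed-point theorem and estimates that tolerate small errors, instead of an implicit-function argument.

Section 2 states the results and Section 3 sets out the equations. In Section 4 we solve the equations with two cut-offs, which are shown to be inactive in Section 5. Section 6 evaluates the distortion and the energies, and Section 7 concludes. We use $G=c=1$ and write $F_\pm=\max(\pm F,0)$.

## 2 General overview

We use the Pol2 model of FR12. The fluid has rest-mass density $\rho$, pressure $p=K\rho^2$ and energy density $e=\rho+p$. The toroidal field has strength
$$B=\lambda(e+p)\varpi, \tag{1}$$
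where $\varpi^2=g_{t\phi}^2-g_{tt}g_{\phi\phi}$ and $\lambda$ is the parameter $\lambda_0$ of FR12. The size of the star turns out to be set by
$$\ell=\frac{\sqrt{8\pi K}}{\lambda}\,e^{\lambda/8}. \tag{2}$$

The limit is described by a one-dimensional problem without parameters. Let $L$ be the Fourier multiplier on the line with symbol $2\ln(|k|/2)+2\gamma_{\rm E}$, where $\gamma_{\rm E}$ is Euler's constant. There is exactly one $b>0$ for which the lowest odd Dirichlet eigenvalue of $L$ on $(-b,b)$ is zero (Lemma 2). Let $\psi$ be the eigenfunction, extended by zero and normalized by $\int z\psi\,dz=1$. Then
$$\mu_*(z)=\int_z^\infty\psi(y)\,dy$$
is an even probability density on $[-b,b]$. Define
$$U_*(\varpi,z)=\int\frac{\mu_*(y)\,dy}{\sqrt{\varpi^2+(z-y)^2}},\qquad C_*=U_*(0,b),\qquad w_{\rm ms}^2=\max_{\varpi>0}\frac{2[C_*-U_*(\varpi,0)]}{\varpi^2},$$
and let the maximum be attained at $\varpi_{\rm ms}$. For $0\le w<w_{\rm ms}$ put
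$$Y_*=U_*+\tfrac12w^2\varpi^2,\qquad \mathcal S=\{\varpi<\varpi_{\rm ms},\ Y_*>C_*\}.$$
The body $\mathcal S$ has polar radius $b$. We call its equatorial radius $\varpi_{\rm e}(w)$.

**Theorem.** *Fix $K>0$, $M_{\rm b}>0$ and $0\le w<w_{\rm ms}$. For every sufficiently large $\lambda$, the Einstein equations with ideal magnetohydrodynamics have a stationary, axisymmetric, asymptotically flat solution with the field (1), baryon mass $M_{\rm b}$ and uniform angular velocity*
$$\Omega=w\,(M_{\rm b}/\ell^3)^{1/2}.$$
*It is static if $w=0$. The metric is $C^{1,1}$, and the density and field are Lipschitz with compact spatial support. As $\lambda\to\infty$ these solutions have the following properties.*

1. *In units of $\ell$, the normalized baryon distribution converges weakly to the line mass $\mu_*(z)\,dz$ on the axis.*

2. *The polar and equatorial radii satisfy $r_{\rm p}/\ell\to b$ and $r_{\rm e}/\ell\to\varpi_{\rm e}(w)$. The surface deformation $\epsilon_{\rm s}=r_{\rm e}/r_{\rm p}-1$ thus has a finite limit, which is negative for $w=0$.*

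3. *The quadrupole distortion diverges according to*
$$\frac{\epsilon}{\lambda^2}\to-\frac{\int z^2\mu_*\,dz}{4\pi\int_{\mathcal S}(Y_*-C_*)\,d^3x}<0 .$$

4. *The central density and the peak field tend to zero, with*
$$\rho_{\rm c}\sim\frac{\mu_*(0)\,\lambda M_{\rm b}}{4\pi K\ell},\qquad B_{\max}^2\sim2\pi p_{\rm c}.$$

5. *The energies and the gravitational mass $M$ satisfy*
$$\mathscr M\sim\frac{C_*\lambda M_{\rm b}^2}{32\,\ell},\qquad M_{\rm b}-M\sim\frac{C_*M_{\rm b}^2}{2\ell},\qquad \frac{\mathscr M}{|W|}=1-\frac{24}{\lambda}+o(\lambda^{-1}).$$

## 3 Mathematical setup

### 3.1 Basic assumptions

We take $\varpi$ itself as a coordinate, in analogy with the areal coordinates used for Gowdy space–times (e.g. Andréasson 1999):
$$ds^2=-e^{2\nu}dt^2+e^{-2\nu}\left[\varpi^2(d\phi-\omega\,dt)^2+e^{2\zeta}(d\varpi^2+A^2dz^2)\right].$$
Write
$$\omega=\Omega f,\quad Q=Ae^{2\zeta},\quad h=1+2K\rho,\quad v=\Omega\varpi e^{-2\nu}(1-f),\quad \Gamma=(1-v^2)^{-1/2}.$$
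Then $e+p=\rho h$. The proper volume element is $d\mathcal V=e^{-3\nu}Q\,d^3x$, where $d^3x=\varpi\,d\varpi\,dz\,d\phi$.

For the field (1), the homogeneous Maxwell equations and the perfect-conductor condition hold identically, and the remaining Maxwell equations define the current. The equation of motion is solved by the first integral (FR12, section 3.4)
$$\ln h+\frac{\lambda^2}{4\pi}\rho h\varpi^2=X_+,\qquad X=\nu_{\rm s}-\nu+\ln\Gamma, \tag{3}$$
with a constant $\nu_{\rm s}$. We impose (3) in a bounded region on whose boundary $X<0$, and take vacuum outside.

By (3), the total meridional pressure $P=p+B^2/8\pi$ is a $C^{1,1}$ function of $(X,\varpi)$ with $\partial P/\partial X=\rho h$. We regard $\mathcal P=e^{-2\nu}P$ as a function of $(\nu,\omega,\varpi)$.

### 3.2 Einstein equations

Subscripts $\varpi,z$ on scalars denote derivatives. Define
$$\mathcal D_nF=\varpi^{2-n}(\varpi^{n-2}AF_\varpi)_\varpi+(A^{-1}F_z)_z,\qquad (F,G)_A=AF_\varpi G_\varpi+A^{-1}F_zG_z,$$
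$$q_{ij}=\nu_i\nu_j-\tfrac14\varpi^2e^{-4\nu}\omega_i\omega_j .$$
For $A=1$, $\mathcal D_n$ is the axisymmetric Laplacian $\Delta_n$ of $\mathbb R^n$. The three Ricci equations along the Killing directions (Bonazzola et al. 1993; FR12, section 3.2) become
$$\mathcal D_3\nu=4\pi Qe^{-2\nu}\left[\rho h\Gamma^2(1+v^2)+2P\right]+\tfrac12\Omega^2\varpi^2e^{-4\nu}(f,f)_A, \tag{4}$$
$$\mathcal D_5f=4(\nu,f)_A-16\pi Qe^{-2\nu}\rho h\Gamma^2(1-f), \tag{5}$$
$$A_\varpi=16\pi\varpi Q\mathcal P. \tag{6}$$
When $\Omega=0$, equation (5) serves only to define the moment of inertia.

The trace-free meridional equations state that $\varpi^{-1}\nabla_i\nabla_j\varpi+2q_{ij}$ is pure trace for the metric $e^{2\zeta}(d\varpi^2+A^2dz^2)$. The $\varpi\varpi$, $\varpi z$ and $zz$ components of this Hessian are $-\zeta_\varpi$, $-\zeta_z$ and $A^2(\zeta+\ln A)_\varpi$. Hence
$$(\ln Q)_\varpi=2\varpi(q_{\varpi\varpi}-A^{-2}q_{zz}), \tag{7}$$
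$$\zeta_z=2\varpi q_{\varpi z}. \tag{8}$$

Only (4)–(7) need to be solved. Analogous consistency results in conformal coordinates are due to Andréasson et al. (2011) and Makino (2019).

**Lemma 1.** *Let $\nu,f\in C^{2,1/2}$ and positive $A,Q\in C^{1,1/2}$ be even in $\varpi$ and solve (3)–(7). Suppose that $Q=A$ on the axis, that $A=1$ outside a compact set, and that $\nu=O(|x|^{-1})$ and $f=O(|x|^{-3})$, with gradients decaying one power faster. Then the metric is $C^{1,1}$, including on the axis, is asymptotically flat, and satisfies all the Einstein equations almost everywhere.*

*Proof.* Equations (4) and (5) imply the Euler–Lagrange equations for $\nu,\omega$ of
$$\mathcal L=\varpi\left(Aq_{\varpi\varpi}+A^{-1}q_{zz}-8\pi Q\mathcal P\right).$$
Multiplying these by $\nu_z,\omega_z$ and adding gives
$$(2\varpi Aq_{\varpi z})_\varpi=(\mathcal L-2\varpi A^{-1}q_{zz})_z-\mathcal L_AA_z-\mathcal L_QQ_z .$$
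By (6) and (7),
$$\mathcal L-2\varpi A^{-1}q_{zz}=A\zeta_\varpi,\qquad \mathcal L_A=\tfrac12(\ln Q)_\varpi,\qquad Q\mathcal L_Q=-\tfrac12A_\varpi .$$
The right-hand side of the identity therefore equals $(A\zeta_z)_\varpi$. Since $\zeta=0$ on the axis, (8) follows.

Equations (6)–(8) now give $\zeta\in C^2$, with $\zeta=O(\varpi^2)$ and $\nabla\zeta=O(\varpi)$ at the axis. Integrating $(\ln A)_\varpi=16\pi\varpi e^{2\zeta}\mathcal P$ gives $A\in C^{1,1}$. The Cartesian components of the metric are thus $C^{1,1}$. At infinity $\nabla\zeta=O(|x|^{-3})$, and integration along circles starting on the axis gives $\zeta=O(|x|^{-2})$.

The only Ricci equation left is the meridional trace. Consequently $G_{\alpha\beta}-8\pi T_{\alpha\beta}$ is a locally bounded function $\xi$ times the metric of the Killing orbits. Its divergence is $-\xi\,d\ln\varpi$. This vanishes by (3) and the Bianchi identity, which holds distributionally for $C^{1,1}$ metrics. Hence $\xi=0$. ∎

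### 3.3 Global quantities

With the definitions of FR12,
$$M_{\rm b}=\int\rho\Gamma\,d\mathcal V,\qquad M_{\rm p}=\int e\Gamma\,d\mathcal V,\qquad \mathscr M=\int\frac{B^2}{8\pi}\,d\mathcal V,\qquad I=\int j\,d\mathcal V,$$
$$M=\int\left\{e^\nu\left[\rho h\Gamma^2(1+v^2)+2P\right]+2\omega\Omega j\right\}d\mathcal V,\qquad W=M-M_{\rm p}-\mathscr M-\tfrac12I\Omega^2,$$
where $j=\rho h\Gamma^2\varpi^2e^{-3\nu}(1-f)$.

The quadrupole distortion is $\epsilon=-\frac32\mathscr I_{zz}/I=-M_2/I$. Here $\mathscr I_{zz}$ is Thorne's moment and $M_2$ is the equivalent Geroch–Hansen moment (Gürsel 1983). Far from the star our coordinates are Weyl's, so $M_2$ is the coefficient of $-P_2/|x|^3$ in $\nu$, minus $M^3/3$.

The radii $r_{\rm p}$ and $r_{\rm e}$ measure the extent of the matter along the axis and in the equatorial plane. Our metrics tend uniformly to the flat one, so coordinate and proper radii have the same asymptotics.

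### 3.4 The limiting line mass

Up to an additive constant, $L$ is the logarithmic Laplacian. Let $\mathcal E$ be its bilinear form on compactly supported $g\in L^2$ with $\int\ln(2+|k|)|\hat g|^2dk<\infty$. We use two facts from Chen & Weth (2019):

- Off the diagonal, $L$ has kernel $-1/|z-y|$.
- For functions supported in a fixed interval, the form domain embeds compactly in $L^2$.

Let $\sigma(\beta)$ be the minimum of $\mathcal E(g,g)/\|g\|_2^2$ over odd $g$ supported in $[-\beta,\beta]$. The next lemma is the usual antisymmetric maximum-principle argument (cf. Pollastro & Soave 2024).

**Lemma 2.** *The minimizer is unique up to a factor and has one sign for $z>0$. Moreover $\sigma(\beta)=\sigma(1)-2\ln\beta$, so $\sigma$ has a single zero $b$.*

*Proof.* Compactness gives existence, and scaling gives the formula. Suppose that $g_1,g_2$ are odd, non-zero and non-negative for $z>0$, and that $g_1g_2=0$. Then
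$$\mathcal E(g_1,g_2)=-2\int_0^\infty\!\!\int_0^\infty g_1(z)g_2(y)\left(\frac1{|z-y|}-\frac1{z+y}\right)dy\,dz<0. \tag{9}$$
A minimizer of the form $g_1-g_2$ would therefore be improved by $g_1+g_2$, so minimizers have one sign. Two orthogonal minimizers would then satisfy $g_1g_2=0$ and $\mathcal E(g_1,g_2)=0$, contrary to (9). ∎

Since $\mu_*\in H^1$ and $\mu_*(b)=0$, the constant $C_*$ is finite. The function $Y_*(\varpi,0)$ is strictly convex in $\varpi^2$, diverges at $\varpi=0$, and is less than $C_*$ at $\varpi_{\rm ms}$. It therefore crosses $C_*$ exactly once in $(0,\varpi_{\rm ms})$, at $\varpi_{\rm e}(w)$.

As $w\uparrow w_{\rm ms}$, we have $\varpi_{\rm e}\to\varpi_{\rm ms}$ and $\partial_\varpi Y_*(\varpi_{\rm e},0)\to0$. This is the mass-shedding condition. For $w=0$, the inequalities $U_*(b,0)<1/b<C_*$ give $\varpi_{\rm e}(0)<b$.

## 4 Construction of the models

### 4.1 Rescaling and cut-offs

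From now on $\ell$ is the unit of length. Set
$$\delta=\frac{4\pi}\lambda,\qquad a=e^{-\pi/(2\delta)},\qquad m=\frac{M_{\rm b}}{\ell},\qquad V=\frac{\delta^2}{a^2+\varpi^2},\qquad \kappa=\frac{a^2}{a^2+\varpi^2}.$$
In these units $K=2\pi a^2/\delta^2$ and $\Omega^2=w^2m$, and $m$ is a fixed multiple of $a/\delta$.

The letter $c$ denotes positive constants independent of $\delta$, and $\delta$ is always taken small. We write $F\lesssim G$ for $F\le c\,\delta^{-N}G$ with some fixed $N$. Any positive power of $a$ absorbs such a factor.

Equation (3) reads $4\pi\rho=VR(\kappa,X_+)$, $h=1+\kappa R$, where $R$ solves
$$\ln(1+\kappa R)+(1-\kappa)R(1+\kappa R)=X .$$
Near $X=0$ the function $R$ is smooth and $R=X+O(X^2)$, uniformly for $0\le\kappa\le1$.

Because $w<w_{\rm ms}$, we have $Y_*<C_*$ on $\varpi=\varpi_{\rm ms}$. Choose $H>b$ so large that $Y_*<C_*$ on the whole boundary of
$$Z=\{\varpi\le\varpi_{\rm ms},\ |z|\le H\}.$$
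Choose a slightly larger concentric closed cylinder $Z'$ with $Y_*<C_*$ on $Z'\setminus\operatorname{int}Z$. Let $0\le\chi\le1$ be smooth, axisymmetric, even in $z$ and non-increasing in $|z|$, equal to 1 on $Z$ and positive exactly on $\operatorname{int}Z'$.

We provisionally replace the matter terms by
$$\hat X=\min(X_+,m\delta^{-3}),\quad 4\pi\rho=\chi VR(\kappa,\hat X),\quad h=1+\kappa R(\kappa,\hat X),\quad P=\int_{-\infty}^X\rho h\,dX. \tag{10}$$

### 4.2 Fixed-point scheme

Extend functions evenly in $\varpi$. Let $|F|_k(x)$ be the $C^{k,1/2}$ norm of $y\mapsto F(x+ay)$ on the unit disc of the meridional plane. Put $s=\min\{1,(a^2+\varpi^2)^{1/2}\}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Appendix A shows that, for $n=3,5$, the decaying solution of $\Delta_nG=F$ obeys
$$|F|_0\le s^{-2}\langle x\rangle^{-6}\quad\Longrightarrow\quad |G|+s\langle x\rangle|\nabla G|_1\lesssim\langle x\rangle^{2-n}. \tag{11}$$

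Let $\mathcal B$ consist of the quadruples $(\nu,f,A,Q)$, even in $\varpi$ and $z$, such that $A=1$ outside $Z'$ and
$$|\nu|+s\langle x\rangle|\nabla\nu|_1\le a^{9/10}\langle x\rangle^{-1},\qquad |f|+s\langle x\rangle|\nabla f|_1\le a^{9/10}\langle x\rangle^{-3},$$
$$|A-1|_1\le a^{17/10},\qquad |Q-1|_1\le a^{17/10}.$$
This set is convex, and it is compact in $(C^2_{\rm loc})^2\times(C^1_{\rm loc})^2$.

**Lemma 3.** *Equations (4)–(7) with the matter terms (10) have a solution in $\mathcal B$ with baryon mass $m$ and with $Q=A$ on the axis.*

*Proof.* Take an element of $\mathcal B$. As $\nu_{\rm s}$ increases, the baryon mass rises continuously from zero to a saturation value of order $m\delta^{-3}\int\chi V\ge cm\delta^{-2}>m$. Between these extremes there are points with $\chi>0$ and $0<X<m\delta^{-3}$, so the rise is strict. Thus exactly one $\nu_{\rm s}$ gives mass $m$. It depends continuously on the element and satisfies $|\nu_{\rm s}|\lesssim a^{9/10}$.

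On $Z'$ we then have $|X|_2\lesssim a^{9/10}$, while $\hat X\lesssim a$. Interpolating between the supremum and Lipschitz bounds gives $|\hat X|_0\lesssim a^{19/20}$. Therefore
$$|\rho h|_0\lesssim a^{19/20}s^{-2},\qquad |P|_1\lesssim a^{9/5}s^{-2},\qquad |q_{ij}|_1\lesssim a^{9/5}s^{-2}\langle x\rangle^{-4}. \tag{12}$$

Define the image $(\nu',f',A',Q')$ as follows, with $\nu',f'$ decaying at infinity:
$$\Delta_3\nu'=\text{RHS of (4)}+(\Delta_3-\mathcal D_3)\nu,\qquad \Delta_5f'=\text{RHS of (5)}+(\Delta_5-\mathcal D_5)f,$$
$$A'=1-16\pi\int_\varpi^\infty Q\mathcal P\,\varpi\,d\varpi,\qquad \ln Q'=\ln A'(0,z)+2\int_0^\varpi(q_{\varpi\varpi}-A^{-2}q_{zz})\,\varpi\,d\varpi .$$

The terms containing $\Delta_n-\mathcal D_n$ are supported in $Z'$, and their local norms are
$$\lesssim a^{17/10}\cdot a^{-1}\cdot a^{9/10}s^{-1}=a^{8/5}s^{-1}.$$
The terms quadratic in gradients have local norms $\lesssim a^{9/5}s^{-2}\langle x\rangle^{-6}$. By (11) and (12), $\nu'$ and $f'$ satisfy the bounds defining $\mathcal B$ with $a^{9/10}$ replaced by a quantity $\lesssim a^{19/20}$.

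Since $\int s^{-2}\langle x\rangle^{-4}\varpi\,d\varpi\lesssim1$, (12) also gives $|A'-1|_1+|Q'-1|_1\lesssim a^{9/5}$. The map therefore sends $\mathcal B$ into itself.

By dominated convergence, the images of a convergent sequence converge pointwise. By compactness they converge in $\mathcal B$. The Schauder–Tychonoff theorem gives a fixed point. ∎

### 4.3 Reduction to a Newtonian inequality

Take any such fixed point and define
$$\varrho=\frac{\rho\Gamma e^{-3\nu}Q}{m},\qquad U=\frac1{|x|}*\varrho,\qquad Y=U+\tfrac12w^2\varpi^2,\qquad C=-\frac{\nu_{\rm s}}m,\qquad \eta=a^{1/2}.$$
Then $\varrho$ is a probability density supported in $Z'$. The preceding bounds, together with $\rho\lesssim as^{-2}$, give
$$\Delta_3\nu=4\pi m\varrho+\Sigma,\qquad |\Sigma|\lesssim a^{8/5}s^{-2}\langle x\rangle^{-6}. \tag{13}$$
Hence $|\nu+mU|\lesssim a^{8/5}$. On $Z'$ we also have $\ln\Gamma=\frac12w^2m\varpi^2[1+O(a^{9/10})]$. It follows that
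$$|X/m-(Y-C)|\lesssim a^{3/5}\quad\text{on }Z', \tag{14}$$
$$\chi V\min\{\tfrac12\delta^{-3},(Y-C-\eta)_+\}\le4\pi\varrho\le\chi V(Y-C+\eta)_+ . \tag{15}$$
All relativistic corrections are now contained in the error $\eta$.

## 5 Strongly magnetized models

### 5.1 Radial profile and comparison principle

Let $\theta(\varpi)$ be the regular solution of
$$\varpi^{-1}(\varpi\theta')'+V\theta=0,\qquad\theta(0)=1/\delta .$$
Appendix A shows that $\delta\theta=1+O(\delta^2)$ and $\varpi\theta'=O(\delta)$ for $\varpi\le a$. For $\varpi\ge a$,
$$\theta=\delta^{-1}\sin\left(\delta\ln\frac1\varpi\right)+O\left(\delta+\frac{a^2}{\varpi^2}\right),\qquad \varpi\theta'=-\cos(\delta\ln\varpi)+O(\delta). \tag{16}$$
Thus $\theta\to\ln(1/\varpi)$ in $C^1_{\rm loc}(0,\infty)$. The scale (2) is, asymptotically, the first zero of this profile.

Fix $0<r_0<\min(e^{-2},\varpi_{\rm ms})$. On $[0,r_0]$ the function $\theta$ decreases and satisfies
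$$2\le\theta\le\min\{\delta^{-1},c\ln(1/\varpi)\},\qquad|\varpi\theta'|\le\tfrac32 .$$
Write $\bar\theta(\varpi)=\theta(\min(\varpi,r_0))$.

**Lemma 4.** *Let $r\le r_0$, $d>0$, $\alpha\in\mathbb R$ and $\beta\ge0$. Let $F$ be Lipschitz and satisfy $-\Delta F\le VF$ weakly in $\{\varpi<r,\ |z-z_0|<d\}$. Suppose that $F\le\alpha\theta$ on the side of this cylinder and $F\le(\alpha+\beta)\theta$ on its ends. Then*
$$F\le(\alpha+2\beta r^2/d^2)\,\theta\quad\text{at }z=z_0 .$$

*Proof.* Put $G=\alpha+\beta[(z-z_0)^2+2(r^2-\varpi^2)]/d^2$. Then
$$(-\Delta-V)(\theta G)=\beta d^{-2}(6\theta+8\varpi\theta')\ge0 .$$
So $F/\theta-G$ is a subsolution for the operator $\nabla\cdot(\theta^2\nabla)$. It is non-positive on the boundary, hence everywhere. ∎

By (15), $-\Delta Y\le V(Y-l)_+$ whenever $l\le C-\eta$. Kato's inequality shows that Lemma 4 applies to $(Y-l)_+$ for all such $l$.

### 5.2 Concentration on the axis

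The lower bound in (15), with $\int\varrho=1$ and $\int\chi V\ge c\delta$, gives $C_-\le c/\delta$.

Let $S$ be the supremum of $(Y-C+\eta)_+/\bar\theta$ over the infinite cylinder with the radius of $Z'$. It is finite and positive. Splitting the source at $\varpi=r_0/2$ gives
$$U+|\nabla U|\le c(1+\delta^2S)\qquad(\varpi\ge r_0).$$
Lemma 4 with $d\to\infty$ then yields
$$S\le(c+c\delta^2S-C)_+ .$$
Hence $C\le c$ and $S\le c(1+C_-)\le c/\delta$. In particular $Y-C+\eta\le c\delta^{-2}$ on $Z'$. By (14), **the cut-off at $m\delta^{-3}$ is inactive**, and the minimum in (15) can be dropped.

For $r\le r_0$ and $0\le g\in C_c^\infty(-H,H)$, Green's identity gives
$$\frac1{2\pi}\int_{\varpi<r}[4\pi\varrho-V(U-C)]\,\theta g\,d^3x=r\int\left[(U-C)\theta'-\theta U_\varpi\right]_{\varpi=r}g\,dz-\frac1{2\pi}\int_{\varpi<r}U\theta g''\,d^3x. \tag{17}$$
The left-hand side is at least $-c\eta$, by (15) and $\int_0^rV\theta\,\varpi\,d\varpi=-r\theta'(r)$.

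Both $U$ and $\bar\theta$ are bounded in $L^2_{\rm loc}$, the former because $\varrho$ has unit mass. For $r=r_0$ the right-hand side of (17) is therefore $[1+o(1)]\,C\int g+O(1)$. So $C\ge-c$, and we conclude that
$$|C|+S\le c,\qquad \varrho\le cV\bar\theta,\qquad U\le c\bar\theta. \tag{18}$$

By (18), the mass per unit length is bounded, and $\varrho\to0$ locally uniformly off the axis. Along a subsequence, $C\to C_0$ and $\varrho$ converges weakly to a line mass with a bounded, even probability density $\mu$. The potential $U$ converges to the potential $U_\mu$ of this line mass, in $L^2_{\rm loc}$ and in $C^1_{\rm loc}$ off the axis.

### 5.3 Monotonicity along the axis

We use moving planes (Gidas, Ni & Nirenberg 1979) in the integral form of Chen, Li & Ou (2006), keeping track of the error $\eta$.

**Lemma 5.** *The density $\mu$ is non-increasing for $z>0$.*

*Proof.* Consider the Newtonian potential of $\chi V/4\pi$ restricted to a horizontal slab of thickness $d$, where $a\le d\le c$. By rearrangement it is at most
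$$\delta^2\int_0^c\operatorname{arsinh}\left(\frac d{2\varpi}\right)\frac{\varpi\,d\varpi}{a^2+\varpi^2}=\frac{\delta^2}2\ln^2\frac da+O(\delta).$$
For a slab containing $Z'$ this tends to $\pi^2/8<2$. For $d=a^{1/4}$ it tends to $9\pi^2/128<3/4$.

Let $x^t$ be the reflection of $x$ in the plane $z=t>0$. In the half-space $z>t$ put
$$D(x)=U(x^t)-U(x),\qquad G(x)=\varrho(x^t)-\varrho(x).$$
Then $D$ is the integral of $G$ over this half-space against the kernel $|x-y|^{-1}-|x-y^t|^{-1}$. On bounded sets this kernel lies between $c(x_3-t)(y_3-t)$ and $|x-y|^{-1}$.

The centre of mass is at the origin, and $\chi(x^t)\ge\chi(x)$. Together with (15), these facts give
$$\int_{z>t}(z-t)\,G\,d^3x=t,\qquad 4\pi G_-\le\chi V(D_-+2\eta). \tag{19}$$

Let $E(t)$ be the maximum of $D_-$ on $Z'\cap\{z\ge t\}$. It is continuous, and it vanishes when the plane is at the top of $Z'$. Suppose that $t\ge a^{1/10}$ and $E(t)\le a^{2/5}$. By (19),
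$$D\ge ct(z-t)-2(E+2\eta)\quad\text{on }Z'\cap\{z\ge t\}.$$
On this set $D$ can therefore be negative only where $z-t\le ca^{3/10}<a^{1/4}$. The thin-slab bound and (19) now give $E\le\frac34E+4\eta$. Thus $E\le16\eta<a^{2/5}$.

By continuity, $E(t)\le16\eta$ for all $t\ge a^{1/10}$. Hence $\int G_-\to0$ for each fixed $t>0$. In the limit $\mu(2t-z)\ge\mu(z)$ for almost every $z>t$, which proves the lemma. ∎

### 5.4 Identification of the line density

Let $[-b_0,b_0]$ be the support of $\mu$. We first pass to the limit in (17).

The Fourier transform of $U_\mu$ in $z$ is $2K_0(|k|\varpi)\hat\mu$, where the Bessel function satisfies $K_0(y)=-\ln(y/2)-\gamma_{\rm E}+O(y^2\ln y)$. Let $\delta\to0$ and then $r\to0$. The right-hand side of (17) tends to
$$\lim_{r\to0}\int\left[C_0-U_\mu-r\ln(1/r)\,\partial_\varpi U_\mu\right]_{\varpi=r}g\,dz=\langle C_0+L\mu,\,g\rangle .$$
The same regularized trace occurs for Schrödinger operators with an interaction supported on a curve (Exner & Kondej 2002).

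The left-hand side of (17) is at least $-c\eta$. Suppose in addition that $g$ is supported in $(-b_0,b_0)$. By Lemma 5, $U_\mu=+\infty$ on that part of the axis. Lower semicontinuity of potentials then gives $U>C$ in a fixed tube around the support of $g$, for small $\delta$. In that tube
$$|4\pi\varrho-V(U-C)|\le\eta V+\tfrac12w^2\delta^2,$$
so the left-hand side tends to zero. Therefore $\Lambda=C_0+L\mu$ satisfies
$$\Lambda\ge0\ \text{ in }(-H,H),\qquad\Lambda=0\ \text{ in }(-b_0,b_0)\cap(-H,H). \tag{20}$$

**Lemma 6.** *We have $b_0=b$, $\mu=\mu_*$ and $C_0=C_*=2\int\mu_*^2\,dz$.*

*Proof.* We first show that $b_0\le b$. Take $0<\beta<\min(b_0,H)$, and let $\psi_\beta$ be the minimizer of Lemma 2, non-negative for $z>0$. Let $g$ be minus the derivative of the convolution of $\mu$ with a narrow, even, decreasing mollifier.

Then $g$ is odd, is non-negative for $z>0$, and does not vanish identically on $z>\beta$. By (20), $Lg=0$ on $[-\beta,\beta]$. Hence
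$$0=\mathcal E(g,\psi_\beta)=\sigma(\beta)\int g\psi_\beta\,dz+\mathcal E(g\mathbf 1_{|z|>\beta},\psi_\beta).$$
Both pieces of $g$ have bounded variation, so they lie in the form domain. The last term is negative by (9). Thus $\sigma(\beta)>0$, that is, $\beta<b$. Since $H>b$, it follows that $b_0\le b$.

Next, outside $[-b_0,b_0]$ we have $L\mu=-\int\mu(y)|z-y|^{-1}dy$. This function increases with $|z|$, and by (20) it lies in $[-C_0,0]$. So $L\mu$ is an $L^2$ function plus possible atoms at $\pm b_0$. Atoms are excluded because $\mu\in L^2$ implies $L\mu\in H^{-1/4}$. We conclude that $L\mu\in L^2$, and that $\Lambda\ge0$ and $\Lambda\mu=0$ almost everywhere on the line.

For $t>0$ put $g_t(z)=\mu(z-t)-\mu(z+t)$. This function is odd and $\int zg_t\,dz=2t$. Moreover,
$$\mathcal E(g_t,g_t)=-\int\left[\Lambda(z-t)\mu(z+t)+\Lambda(z+t)\mu(z-t)\right]dz\le0 .$$
By compactness, $g_t/\|g_t\|_2$ converges in $L^2$ along a sequence $t\to0$. The limit is an odd unit function supported in $[-b_0,b_0]$, with $\mathcal E\le0$ by lower semicontinuity. Thus $\sigma(b_0)\le0$, so $b_0=b$ and the limit is a multiple of $\psi$.

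Normalizing by the first moment gives $g_t/2t\to\psi$. Since also $g_t/2t\to-\mu'$ in distributions, $\mu=\mu_*$.

As $\mu_*\in H^1$, the function $\Lambda$ is continuous, and $\Lambda(b)=0$ gives $C_0=C_*$. Finally, pair $L\mu_*=-C_*$ on $(-b,b)$ with $(z\mu_*)'$, whose Fourier transform is $-k\hat\mu_*'$. An integration by parts in $k$ gives
$$0=\tfrac12\mathcal E(\mu_*,\mu_*)+\|\mu_*\|_2^2=-\tfrac12C_*+\|\mu_*\|_2^2 .\qquad∎$$

The limit does not depend on the subsequence, so the whole family converges.

### 5.5 The stellar surface

Lower semicontinuity and (14) show that each compact subset of $\mathcal S$ eventually lies inside the star. The converse needs an argument on the axis, where weak convergence would still allow thin filaments of negligible mass.

**Lemma 7.** *On each compact subset of $\{Y_*<C_*\}$ we have $\limsup_{\delta\to0}\sup Y<C_*$.*

*Proof.* Off the axis $Y\to Y_*$ locally uniformly. It remains to treat a neighbourhood of a point $(0,z_0)$ with $|z_0|>b$. Choose $l_0<C_*$ and $d\le r_0$ such that $Y_*<l_0$ on $\{\varpi\le d,\ |z-z_0|\le6d\}$.

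For fixed $r<d$ and small $\delta$, we have $Y\le l_0$ on the part of this cylinder where $\varpi\ge r$. Lemma 4 and (18), applied to $(Y-l_0)_+$, give
$$Y\le l_0+\beta_0\theta\quad\text{on }\{\varpi\le d,\ |z-z_0|\le5d\}.$$
Here $\beta_0=cr^2/d^2$ can be made as small as we wish.

We now iterate over levels, in the manner of De Giorgi. Put
$$d_i=2^{-i}d,\qquad\beta_i=2^{-i}\beta_0,\qquad l_{i+1}=l_i+\beta_i\theta(d_i).$$
Since $\theta(d_i)\le c(1+i)$, all the $l_i$ are at most $l_0+c\beta_0$. For small $\beta_0$ they are therefore below $C-\eta$. We claim that
$$Y\le l_i+\beta_i\theta\quad\text{on }\{\varpi\le d_i,\ |z-z_0|\le d+4d_i\}.$$
If this holds for $i$, then $(Y-l_{i+1})_+$ vanishes at $\varpi=d_i$ and is at most $\beta_i\theta$. Lemma 4 with radius $d_i$ and half-length $2d_i$ halves this bound, which proves the claim for $i+1$.

Apply the claim on each shell $d_{i+1}\le\varpi\le d_i$. It gives $Y\le l_0+c\beta_0<C_*$ on $\{\varpi\le d,\ |z-z_0|\le d\}$. ∎

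By Lemma 7 and (14), $X<0$ on $Z'\setminus\operatorname{int}Z$. **The spatial cut-off is therefore inactive as well.** The fixed point satisfies the unmodified equations (3)–(7), and by Lemma 1 it solves the full Einstein equations. With Section 3.4, this proves existence and properties 1 and 2.

## 6 Distortion and energy budget

### 6.1 Quadrupole distortion

Write $u=(Y-C)_+$. In $Z$ we have $4\pi\varrho=V[u+O(\eta)]$. Dominated convergence, justified by (18), gives
$$\frac Im=[1+o(1)]\int\varrho\varpi^2d^3x=\frac{\delta^2}{4\pi}\left[\int_{\mathcal S}(Y_*-C_*)\,d^3x+o(1)\right]. \tag{21}$$
By (13), the second moments of $\Sigma$ converge and are $o(m)$. Also $M=O(m)$. Hence
$$\frac{M_2}m=\int\varrho\,(z^2-\tfrac12\varpi^2)\,d^3x+o(1)\to\int z^2\mu_*\,dz .$$
Since $\delta^2/4\pi=4\pi/\lambda^2$, property 3 follows.

The divergence of $\epsilon$ has a simple origin. The quadrupole moment is carried by the line mass. The moment of inertia comes from the envelope, whose density in units of $M_{\rm b}/\ell^3$ is only of order $\lambda^{-2}$.

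### 6.2 Structure of the core

We claim that, uniformly in $Z$,
$$\delta u=2\mu_*(z)\,\delta\bar\theta(\varpi)+o(1). \tag{22}$$
Since $\mu_*$ is continuous, $U_*(r,z)/\ln(1/r)\to2\mu_*(z)$ uniformly as $r\to0$. Given $\tau>0$, choose $d<H-b$ so that $\mu_*$ varies by less than $\tau$ over distances $d$. Then choose $r\ll d$ sufficiently small.

Lemma 4, applied to $(Y-C+\eta)_+$, gives $u\le(2\mu_*+c\tau)\theta$ for $\varpi\le r$ and small $\delta$. By (15), the lemma also applies to $C+\eta-U$ inside $Z$. This gives $u\ge(2\mu_*-c\tau)\theta$ for $|z|\le b$, and the same bound is trivial for $|z|>b$. For $\varpi\ge r$, both $\delta u$ and $\delta\bar\theta$ are $O(\delta)$. This proves (22).

Up to errors of relative size $O(\eta)$ and additive errors $O(\eta)$ in $u$,
$$\rho=\frac{m\delta}{4\pi}\frac{\delta u}{a^2+\varpi^2},\qquad p=\frac{m^2}{8\pi}\frac{a^2(\delta u)^2}{(a^2+\varpi^2)^2},\qquad B=\frac{m\varpi\,\delta u}{a^2+\varpi^2}. \tag{23}$$
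We have $\delta\bar\theta\le1$, and $\delta\bar\theta\to1$ for bounded $\varpi/a$. Thus
$$\rho_{\rm c}\sim\frac{m\delta\mu_*(0)}{2\pi a^2},\qquad p_{\rm c}\sim\frac{m^2\mu_*(0)^2}{2\pi a^2},\qquad B_{\max}\sim\frac{m\mu_*(0)}a .$$
Restoring the unit of length gives property 4.

### 6.3 Energies

Insert (22) in (23), and use (16) and $\int\mu_*^2=C_*/2$. For $\mathscr M$, integrate in the variable $y=\delta\ln(\varpi/a)$. We obtain
$$\Pi\equiv\int p\,d\mathcal V\sim\frac{m^2}2\int\mu_*^2\,dz=\frac{m^2C_*}4,$$
$$\mathscr M\sim\frac{m^2}\delta\int\mu_*^2\,dz\int_0^{\pi/2}\cos^2y\,dy=\frac{m^2C_*\lambda}{32}.$$

By (21), all rotational contributions to the energies are $O(m^2\delta^2)$. Subtracting the integrands of $M$ and $M_{\rm p}$ and using (13) gives
$$M-M_{\rm p}=-m^2\int\varrho U\,d^3x+3\Pi+2\mathscr M+o(m^2).$$
Equation (23) gives
$$m^2\int\varrho U\,d^3x=m^2C+2\Pi+2\mathscr M+o(m^2).$$
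These two identities do not use (22). Apart from the rotational terms, their errors are $m^2$ times a quantity exponentially small in $\lambda$, so the large terms $2\mathscr M$ can be cancelled.

Since $M_{\rm p}=m+\Pi+o(m^2)$, we find
$$M-M_{\rm p}=-\tfrac34C_*m^2+o(m^2),\qquad m-M=\tfrac12C_*m^2+o(m^2),$$
$$|W|=\mathscr M+\tfrac34C_*m^2+o(m^2).$$
Property 5 follows, and the theorem is proved. ∎

## 7 Conclusions

Relativistic $\gamma=2$ polytropes with the toroidal field (1) exist at arbitrarily large magnetization. They do so for every baryon mass, so this class of equilibria has no maximum mass. Their radius and prolate quadrupole distortion diverge while their field tends to zero, as FR12 conjectured. The ratio $\mathscr M/|W|$ instead approaches 1 from below, saturating the Newtonian virial bound of Chandrasekhar & Fermi (1953).

Rotation changes the limiting envelope but not the line mass. The matter distribution therefore becomes arbitrarily prolate at every fixed fraction less than one of the limiting mass-shedding frequency,
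$$w_{\rm ms}(M_{\rm b}/\ell^3)^{1/2}\propto\lambda^{3/2}e^{-3\lambda/16}.$$

The result has definite limits. The threshold in $\lambda$ is not explicit, and the largest models of FR12, with $\mathscr M/|W|\simeq0.5$, are still far from the asymptotic regime. We have not proved uniqueness at finite $\lambda$, a continuous connection to the unmagnetized star, or non-existence for $w>w_{\rm ms}$. The proof uses the quadratic pressure law at low density and does not cover the tabulated equations of state. Finally, we make no claim of stability, since purely toroidal fields are subject to the instability of Tayler (1973).

## Appendix A: Two auxiliary estimates

**Proof of (11).** Split the Newtonian potential in $\mathbb R^n$ at $|x-y|=1$.

The integral of $s^{-2}$ over any unit ball is at most $c\ln(1/a)$. Since $6>n$, the far part and its gradient are $\lesssim\langle x\rangle^{2-n}$ and $\lesssim\langle x\rangle^{1-n}$, respectively.

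In the near part, integrate first along the axis. The transverse kernel for $G$ is at most $c\ln(2/|x_\perp-y_\perp|)$ for $n=3$, and $c|x_\perp-y_\perp|^{-2}$ for $n=5$. Its integral against $s^{-2}$ is at most $c\ln^2(1/a)$.

The transverse kernel for $\nabla G$ is at most $c|x_\perp-y_\perp|^{2-n}$. Splitting at $|x_\perp-y_\perp|=s(x)/2$ bounds its integral against $s^{-2}$ by $c\ln(1/a)/s(x)$. Both near parts also carry the factor $\langle x\rangle^{-6}$. Since $\ln(1/a)=\pi/(2\delta)$, we obtain
$$|G|+s\langle x\rangle|\nabla G|\lesssim\langle x\rangle^{2-n}.$$
This step uses only the pointwise bound on $F$.

The interior Schauder estimate for $G-G(x)$ on a ball of radius $2a$ gives $|\nabla G|_1\le c\sup(|\nabla G|+a|F|_0)$. As $a\le s$, (11) follows. ∎

**Proof of (16).** With $t=\ln(\varpi/a)$ and $y=\delta\theta$, the equation for $\theta$ becomes
$$\ddot y+\frac{\delta^2y}{1+e^{-2t}}=0,\qquad y(-\infty)=1.$$
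For $t\le0$, integration gives $y=1+O(\delta^2)$ and $\dot y=-\frac12\delta^2\ln(1+e^{2t})\,[1+O(\delta^2)]$.

For $t\ge0$ put $\Xi=(y+i\dot y/\delta)e^{i\delta t}$. Then
$$\dot\Xi=\frac{i\delta\,y\,e^{i\delta t}}{1+e^{2t}},\qquad\Xi(0)=1-\tfrac i2\delta\ln2+O(\delta^2).$$
Since $|y|\le|\Xi|$, Gronwall's inequality gives $\Xi=1+O(\delta)$. Hence $ye^{i\delta t}=1+O(\delta(1+t))$.

Integrating once more and using $\int_0^\infty(1+e^{2t})^{-1}dt=\frac12\ln2$, we find $\Xi=1+O(\delta e^{-2t}+\delta^2)$. Substituting $\delta t=\pi/2+\delta\ln\varpi$ gives (16). ∎

## References

- Andréasson H., 1999, Commun. Math. Phys., 206, 337
- Andréasson H., Kunze M., Rein G., 2011, Commun. Math. Phys., 308, 23
- Bonazzola S., Gourgoulhon E., Salgado M., Marck J.-A., 1993, A&A, 278, 421
- Chandrasekhar S., Fermi E., 1953, ApJ, 118, 116
- Chen H., Weth T., 2019, Commun. Partial Differ. Equ., 44, 1100 (arXiv:1710.03416)
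- Chen W., Li C., Ou B., 2006, Commun. Pure Appl. Math., 59, 330
- Exner P., Kondej S., 2002, Ann. Henri Poincaré, 3, 967
- Federbush P., Luo T., Smoller J., 2015, Arch. Ration. Mech. Anal., 215, 611
- Frieben J., Rezzolla L., 2012, MNRAS, 427, 3406 (arXiv:1207.4035; FR12)
- Gidas B., Ni W.-M., Nirenberg L., 1979, Commun. Math. Phys., 68, 209
- Gürsel Y., 1983, Gen. Relativ. Gravit., 15, 737
- Heilig U., 1995, Commun. Math. Phys., 166, 457
- Jang J., Strauss W. A., Wu Y., 2019, Physica D, 397, 65
- Kiuchi K., Yoshida S., 2008, Phys. Rev. D, 78, 044045
- Lander S. K., Jones D. I., 2009, MNRAS, 395, 2162
- Makino T., 2017, arXiv:1705.07392
- Makino T., 2019, arXiv:1908.10639
- Manna P., Kalita S., 2026, arXiv:2608.02824
- Oron A., 2002, Phys. Rev. D, 66, 023006
- Pili A. G., Bucciantini N., Del Zanna L., 2014, MNRAS, 439, 3541
- Pili A. G., Bucciantini N., Del Zanna L., 2017, MNRAS, 470, 2469
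- Pollastro L., Soave N., 2024, arXiv:2407.11718
- Sood N. K., Trehan S. K., 1972, Ap&SS, 16, 451
- Tayler R. J., 1973, MNRAS, 161, 365
- Temam R., 1975, Arch. Ration. Mech. Anal., 60, 51
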